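\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{Int}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\title{\bf Prevalent Convergence in Monotone Semiflows without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enciso, Hirsch and Smith proved that convergence to an equilibrium is prevalent
for $C^1$ strongly monotone semiflows with compact, irreducible linearizations
at the equilibria. We remove differentiability from this theorem, replacing it
by a quantitative form of strong monotonicity near the equilibria. For
cooperative ordinary differential equations, and for the corresponding Neumann
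reaction-diffusion systems on convex domains, it is enough that the vector field
be locally Lipschitz and irreducible at its zeros; strong monotonicity is not
needed. With no irreducibility at all, and with arbitrary time dependence, the
prevalent bounded solution of such a reaction-diffusion system still becomes
spatially homogeneous at an exponential rate. Finally, a $C^\infty$ strongly
monotone flow in $\R^3$ with an open set of nonconvergent orbits shows that the
condition at the equilibria cannot be omitted.
\end{abstract}

\paragraph{Keywords:} strong monotonicity, prevalence, limit set dichotomy,
nonsmooth systems, irreducibility, reaction-diffusion.

\section{Introduction}

A typical precompact orbit of a strongly monotone semiflow approaches the set of
equilibria, and under suitable smoothness assumptions it approaches a single
equilibrium. This paper asks what the second conclusion depends on. Let $\Phi$
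be a monotone semiflow on a subset $X$ of a separable Banach space $\B$, ordered
by a cone with nonempty interior. Write $E$ for the set of equilibria and put
\[
\begin{array}{l}
B=\{x\in X:\ \mbox{the orbit of $x$ has compact closure in $X$}\},\\
Q=\{x\in B:\ \omega(x)\subseteq E\},\\
C=\{x\in B:\ \omega(x)\mbox{ is a single equilibrium}\}.
\end{array}
\]

Hirsch \cite{H85,H88} showed that $Q$ is generic in $B$ when $\Phi$ is strongly
monotone. Pol\'a\v cik \cite{P89} and Smith and Thieme \cite{ST} passed from $Q$
to $C$ for smooth semiflows. Tak\'a\v c \cite{Tak}, assuming compact and
strongly positive linearizations at the equilibria, confined the exceptional
points to countably many Lipschitz hypersurfaces. Enciso, Hirsch and Smith
\cite{EHS} brought the notion of prevalence \cite{Chr,HSY} to the subject. Their
main theorem \cite[Theorem 7]{EHS} concerns $C^1$, eventually strongly monotone
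semiflows whose linearizations at the equilibria are compact and irreducible. It
says that the prevalent orbit converges to an equilibrium which is not linearly
unstable. Together with \cite{KW}, it gives prevalent convergence to a constant
equilibrium for Neumann reaction-diffusion systems on convex domains, provided
the reaction term is $C^1$, cooperative and irreducible everywhere
\cite[Theorem 9]{EHS}. Wang, Yao and Zhang \cite{WYZ} later proved an analogue
for $C^1$ maps. With a theorem of Hess \cite{Hess}, they deduced prevalent
spatial homogeneity for scalar time-periodic equations.

All of these convergence theorems rest on the spectral theory of a derivative.
We show in Theorems~\ref{ILSD} and~\ref{main} that no derivative is needed. Our
hypothesis, called (U), involves only ordered pairs of points close to the
equilibria. In finite dimensions it holds as soon as
\[
\Phi_\tau q-\Phi_\tau p\ge\kappa\|q-p\|\,v\qquad\mbox{for $p\le q$ near $E$,}
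\]
with fixed $\tau,\kappa>0$ and $v\gg0$; not even a Lipschitz condition is
imposed. In any dimension, (U) follows from the assumptions of \cite{EHS}, and
Corollary~\ref{smooth} recovers their main theorem as a special case.

For cooperative differential equations we go further. Theorem~\ref{homog} states
that on a convex domain the prevalent bounded solution becomes spatially
homogeneous exponentially fast. The reaction term may be merely Lipschitz, may
be reducible, and may depend on time with no recurrence of any kind. In the
autonomous case the prevalent limit set contains a constant equilibrium, and it
reduces to that equilibrium if the vector field is irreducible \emph{at its
zeros} (Theorem~\ref{coop} and Corollary~\ref{coopcor}). Such systems need not
be strongly order preserving. The same conclusions hold for ordinary
differential equations, where Hirsch's theorem \cite{H85} assumes $C^1$
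smoothness and irreducibility at every point.

One would like to drop the remaining hypothesis at the equilibria, and conclude
that $C$ is prevalent in $B$ for every strongly monotone semiflow.
Theorem~\ref{example} shows that this is false, even for a $C^\infty$
cooperative vector field in $\R^3$ which is irreducible off one circle of
equilibria. An open set of nonconvergent orbits also occurs in the cooperative
system of Sontag and Wang \cite{SW}, but that system is not strongly monotone.

\section{Definitions and Basic Results}

Throughout, $\B\ne\{0\}$ is a separable Banach space and $K$ is a closed convex
cone with $K\cap(-K)=\{0\}$ and $\Int K\neq\emptyset$. We write $x\le y$, $x<y$
or $x\ll y$ when $y-x$ lies in $K$, $K\setminus\{0\}$ or $\Int K$, respectively.
A relation between two sets is meant to hold for all pairs of their elements. We
fix $v\gg0$, scaled so that
\begin{equation}\label{unit}
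\|u\|<c\quad\Longrightarrow\quad -cv\ll u\ll cv .
\end{equation}

Semiflows are jointly continuous, and we often abbreviate $\Phi_tx$ to $x_t$. A
semiflow is \emph{monotone} if $x\le y$ implies $x_t\le y_t$ for $t\ge0$, and
\emph{strongly monotone} if $x<y$ implies $x_t\ll y_t$ for $t>0$. A monotone
semiflow is \emph{eventually strongly monotone} if the latter holds for all $t$
beyond a fixed time. It is \emph{strongly order preserving} (SOP) if any $x<y$
have neighborhoods $U,V$ in $X$ with $\Phi_tU\le\Phi_tV$ for some $t\ge0$. The
following facts are classical \cite{Smith,HS}, and require no assumption on the
shape of $X$.

\begin{Theorem}\label{classic}
Let $\Phi$ be SOP and $x,y\in B$.
\begin{itemize}
\item[(a)] {\rm(Convergence Criterion)} If two points of the orbit of $x$ are
related by $<$, then $x\in C$.
\item[(b)] {\rm(Nonordering)} No two points of $\omega(x)$ are related by $<$.
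\item[(c)] {\rm(Limit Set Dichotomy)} If $x<y$, then $\omega(x)<\omega(y)$ or
$\omega(x)=\omega(y)\subseteq E$.
\end{itemize}
\end{Theorem}

A subset of $\B$ is \emph{shy} if it lies in a Borel set all of whose translates
are null for one compactly supported Borel probability measure. A set $W$ is
\emph{prevalent in} $B$ if $B\setminus W$ is shy. Countable unions of shy sets
are shy, and nonempty open sets are not \cite{HSY}. As in \cite{EHS}, we use the
uniform measure on the segment from $0$ to $v$. It shows that a Borel set is shy
if it meets every line parallel to $v$ in a set of length zero.

Call a set \emph{flat} if no two of its points are related by $\ll$, and
\emph{thin} if it is a countable union of flat sets. The geometry of such sets
is well known; see \cite{Tak}.

\begin{Lemma}\label{thin}
A thin set is covered by countably many Lipschitz graphs over a closed
hyperplane. It is shy and meager in $\B$. If $\B=\R^n$, its Hausdorff dimension
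is at most $n-1$.
\end{Lemma}

\begin{proof}
Take $\ell\in\B^*$ with $\ell(v)=1$ and put $\pi u=u-\ell(u)v$. By \eqref{unit},
points $p,q$ of a flat set satisfy $|\ell(q-p)|\le\|\pi(q-p)\|$. So the set lies
on the graph of a Lipschitz function, which we may extend to all of $\ker\ell$.
This graph is closed and meets each line parallel to $v$ exactly once. All the
assertions follow.
\end{proof}

\begin{Lemma}\label{criterion}
Let $N\subseteq B$. Suppose that $\omega(x)$ contains two incomparable points
for every $x\in N$, and that $\omega(x)\le\omega(y)$ whenever $x,y\in N$ and
$x\ll y$. Then $N$ is thin.
\end{Lemma}

\begin{proof}
Consider the pairs $U,U'$ from a countable base of $\B$ such that no point of
$U$ is comparable to a point of $U'$. For each pair, the set of $x\in N$ whose
limit set meets both $U$ and $U'$ is flat. Since the order relation is closed,
these sets cover $N$.
\end{proof}

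\section{$C$ is Prevalent in $B$ without Differentiability}

We introduce the following hypothesis at a compact set $A\subseteq E$.

\begin{description}
\item[(U)] There is $t_0\ge0$ such that for every $\eps>0$ there exist
$\tau\ge t_0$, $\eta>0$ and a finite set $F\subset\B$ with the following
property. Let $0<\delta<\eta$, and let $p\le q$ be points of $X$ at distance
less than $\eta$ from $A$. If $q-p$ and $u=\Phi_{t_0}q-\Phi_{t_0}p$ both have
norm at most $\delta$, then
\begin{itemize}
\item[(U1)] $\dist(u/\delta,F)<\eps$;
\item[(U2)] $\|u\|\ge\eps\delta$ implies
$\Phi_\tau q-\Phi_\tau p\ge\eta\delta v$.
\end{itemize}
\end{description}

Condition (U1) is a substitute for compactness of the derivative, and it is
automatic in finite dimensions. Condition (U2) says that an ordered pair which
has not collapsed by time $t_0$ becomes strongly ordered, with a margin
proportional to its size. For instance, (U2) holds if there are $\tau,\kappa>0$
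such that
\[
\Phi_\tau q-\Phi_\tau p\ge\kappa\|q-p\|\,v
\]
for all $p\le q$ near $A$ (take $t_0=0$). It also holds if the right side is
replaced by $\kappa\|\Phi_\tau q-\Phi_\tau p\|\,v$ (take $t_0=\tau$). The latter
is a nonlinear form of the focusing condition of positive operator theory; Feng
\cite{Feng} uses a related condition for $C^{1,\alpha}$ semiflows.
Infinite-dimensional examples are given in Lemmas~\ref{SU} and~\ref{harnack}.

The next theorem extends the Improved Limit Set Dichotomy of Smith and Thieme
\cite{ST}. As in Hirsch's proof of Theorem~\ref{classic}(c), we begin by noting
that $y_t$ dominates a piece of the future orbit of $x_t$. The new step is to
follow the end point of that piece. Condition (U2) pushes it through more well
separated positions than (U1) allows.

\begin{Theorem}\label{ILSD}
Let $\Phi$ be SOP, and let $x<y$ be points of $B$ with $\omega(x)=\omega(y)=A$.
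If {\rm(U)} holds at $A$, then $A$ is a single equilibrium.
\end{Theorem}

\begin{proof}
By Theorem~\ref{classic}(c), $A\subseteq E$. Suppose that $A$ has more than one
point. Then no two points of the orbit of $x$ are related by $<$.

\medskip\noindent\emph{Step 1: the dominated piece.}
By SOP, after moving $x$ and $y$ forward by the same time, there is $h>0$ with
$x_s\le y$ for $0\le s\le h$. Put
\[
u(t,s)=y_t-x_{t+s},\qquad
b(t)=\sup\{b:\ u(t,s)\ge0\mbox{ for }0\le s\le b\}.
\]
The function $b$ is nondecreasing and $b\ge h$. It is finite, since
$b(t)=\infty$ would give $A\le y_t$, hence $A\le\omega(y)=A$, and $A$ would be a
point. By continuity and maximality,
\begin{equation}\label{touch}
u(t,b(t))\in K\setminus\Int K .
\end{equation}
With $t_0$ from (U), define
\[
R(t)=\sup\{\|u(t',s)\|:\ t'\ge t,\ 0\le s\le b(t')\},\qquad
r(t)=\max_{0\le s\le b(t)}\|u(t+t_0,s)\| .
\]
Then $R$ is nonincreasing and $r\le R$. Also $R>0$, because no $x_t$ is an
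equilibrium. If $t_k\to\infty$ and $0\le s_k\le b(t_k)$, every limit point of
$(x_{t_k+s_k},y_{t_k})$ is an ordered pair of points of $A$, and these coincide
by Theorem~\ref{classic}(b). Hence $R(t)\to0$.

\medskip\noindent\emph{Step 2: $\limsup_{t\to\infty}r(t)/R(t)>0$.}
Let $\bar r(t)=\sup_{t'\ge t}r(t')$. For $t'\ge t+t_0$ and $0\le s\le h$ we have
$\|u(t',s)\|\le\bar r(t)$, so that
\[
\|y_{t'}-x_{t'}\|\le\bar r(t),\qquad \|x_{t'+s}-x_{t'}\|\le2\bar r(t).
\]
Thus, from time $t+t_0$ on, each of the two orbits moves by at most
$c_*\bar r(t)$ in time $t_0$, where $c_*$ depends only on $t_0/h$. Comparing
$u(t',s)$ with $u(t'+t_0,s)$ for $0\le s\le b(t')$, we get
\[
R(t+t_0)\le(2c_*+1)\,\bar r(t).
\]
If $r/R\to0$, then $\bar r/R\to0$, so $R(t+t_0+1)\le R(t)/2$ for large $t$, and
$R$ decays exponentially. But $\|x_{t+s}-x_t\|\le2R(t)$ for $0\le s\le h$, so
$x_t$ would converge. This proves the claim.

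\medskip\noindent\emph{Step 3: the end point moves away.}
Write
\[
\beta(T)=T+b(T),\qquad W_l(T)=[\,T,\ T+b(T-l)\,]\quad(0\le l\le T).
\]
In this notation $r(T-t_0)=\max\{\|y_T-x_\alpha\|:\alpha\in W_{t_0}(T)\}$. We
claim that for each $\eps>0$ there are $\tau\ge t_0$ and $c>0$ such that, for
all large $t$ and small $\delta$, the conditions $R(t)\le\delta$ and
$r(t)\ge\eps\delta$ imply
\begin{equation}\label{sep}
\|x_{\beta(t+\tau)}-x_\alpha\|\ge c\delta
\qquad\mbox{for all }\alpha\in W_\tau(t+\tau).
\end{equation}

Let $\tau_1,\eta_1$ be given by (U) for $\eps$, and let $\tau_2,\eta_2$ be given
by (U) for $\eta_1$ in place of $\eps$. Let $s_1$ attain the maximum defining
$r(t)$. Applying (U2) to $x_{t+s_1}\le y_t$ gives
$u(t+\tau_1,s_1)\ge\eta_1\delta v$. For any $s\in[0,b(t)]$, the vector
$u(t+\tau_1,s_1)-u(t+\tau_1,s)$ is a difference of two points of the orbit of
$x$, so it is not in $\Int K$. By \eqref{unit},
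\[
\|u(t+\tau_1,s)\|\ge\eta_1\delta .
\]
Now apply (U2) to $x_{t'+s}\le y_{t'}$, where $t'=t+\tau_1-t_0\ge t$. With
$\tau=\tau_1+\tau_2-t_0$ and $c=\eta_2$, we obtain $u(t+\tau,s)\ge c\delta v$
for all $s\in[0,b(t)]$. If \eqref{sep} failed, \eqref{unit} would give
$x_{\beta(t+\tau)}\ll y_{t+\tau}$, contrary to \eqref{touch}.

\medskip\noindent\emph{Step 4: counting.}
We choose constants in the following order. Take
$0<\eps_0<\limsup r/R$. Let $\tau_0,c_0$ be given by Step 3 for $\eps_0$, and
let $\tau,c$ be given by Step 3 for $c_0/2$. Let $F$ be given by (U) for $c/2$,
and put $M=|F|+1$. Finally choose $\sigma>0$ such that, for all large $T$,
\[
M\sigma\le b(T)\le\sigma+b(T+\sigma-\tau).
\]
If $b$ is bounded, it has a limit and $\sigma=h/M$ works. Otherwise
$\sigma=\tau+1$ works. These inequalities imply, for large $T$,
\begin{equation}\label{incl}
\beta(T)\in W_\tau(T+k\sigma)\subseteq W_{t_0}(T+k\sigma),\qquad1\le k\le M.
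\end{equation}

Take $t^*$ with $r(t^*)\ge\eps_0R(t^*)$ and put $\delta=R(t^*)$. We may take
$t^*$ so large, and hence $\delta$ so small, that all the preceding statements
apply from time $t^*$ on. Let $T^*=t^*+\tau_0$. By \eqref{sep}, the points of
the orbit of $x$ at the times $T^*+b(t^*)$ and $\beta(T^*)$ are at least
$c_0\delta$ apart. Since $T^*+M\sigma\le T^*+b(t^*)\le\beta(T^*)$, both times
lie in $W_{t_0}(T^*+k\sigma)$ by \eqref{incl}. Therefore
\[
r(T^*+k\sigma-t_0)\ge c_0\delta/2,\qquad1\le k\le M.
\]
Put $T_k=T^*+k\sigma-t_0+\tau$. Step 3 applies at $t=T_k-\tau$, and
$\beta(T_j)\in W_\tau(T_k)$ for $1\le j<k\le M$ by \eqref{incl}. So the $M$
points $x_{\beta(T_k)}$ are pairwise at least $c\delta$ apart.

On the other hand, let $T=T_M+\sigma$. By \eqref{incl}, every $\beta(T_k)$ lies
in $W_{t_0}(T)$. Condition (U1), applied to
$x_{\beta(T_k)-t_0}\le y_{T-t_0}$, places each vector
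$(y_T-x_{\beta(T_k)})/\delta$ at distance less than $c/2$ from $F$. As $M>|F|$,
two of these vectors are less than $c$ apart, a contradiction.
\end{proof}

\begin{Theorem}\label{main}
Let $\Phi$ be an SOP semiflow on any subset $X$ of $\B$, and let {\rm(U)} hold
at every compact subset of $E$. Then $B\setminus C$ is thin. In particular, $C$
is prevalent in $B$.
\end{Theorem}

\begin{proof}
If $x\in B\setminus C$, then $\omega(x)$ has two distinct points, and they are
incomparable by Theorem~\ref{classic}(b). If $x\ll y$ both lie in
$B\setminus C$, then $\omega(x)<\omega(y)$ by Theorems~\ref{classic}(c)
and~\ref{ILSD}. Apply Lemma~\ref{criterion}.
\end{proof}

\section{Stable Limits are Prevalent in $C$}

Without a derivative we need a substitute for linear stability. Call $e\in E$
\emph{weakly stable} if every neighborhood of $e$ contains the entire forward
orbits of two points $p\ll q$ of $X$. Let $C_w$ be the set of points that
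converge to a weakly stable equilibrium.

\begin{Theorem}\label{stable}
Suppose that $x\ll y$ implies $x_t\ll y_t$ for all large $t$. Then
$C\setminus C_w$ is thin.
\end{Theorem}

\begin{proof}
Let $U$ range over those members of a countable base which do not contain the
forward orbits of any pair $p\ll q$. Each set
$\{x:\ x_t\in U\mbox{ for all }t\ge k\}$, $k\in\mathbb N$, is flat, and these
sets cover $C\setminus C_w$.
\end{proof}

We now check that the smooth theory is a special case. The smoothness and
irreducibility assumptions of \cite[Theorem 7]{EHS} give the following
condition.

\begin{description}
\item[(S)] For some $t_0>0$, the map $T=\Phi_{t_0}$ is $C^1$, that is, the
restriction of a $C^1$ map on an open set. For each $e\in E$, the operator
$L_e=T'(e)$ is compact, and $L_e^k$ maps $K\setminus\{0\}$ into $\Int K$ for all
large $k$.
\end{description}

Under (S), the Krein--Rutman theorem shows that the spectral radius $\rho(L_e)$
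is a positive, simple, strictly dominant eigenvalue. Its spectral projection
$\Pi_e$ maps $K\setminus\{0\}$ into $\Int K$.

\begin{Lemma}\label{SU}
Let $\Phi$ be monotone and satisfy {\rm(S)}. Then {\rm(U)} holds at every
compact $A\subseteq E$. If $X$ is order convex, every weakly stable $e$
satisfies $\rho(L_e)\le1$.
\end{Lemma}

\begin{proof}
Since $e\mapsto L_e$ is continuous, the closure $Z$ of
$\{L_ew:e\in A,\ \|w\|\le1\}$ is compact. For $p,q,\delta,u$ as in (U), choose
$e\in A$ within $\eta$ of $p$. For each fixed $k$,
\[
u=L_e(q-p)+o(\delta),\qquad T^{k+1}q-T^{k+1}p=L_e^ku+o(\delta),
\]
uniformly as $\eta\to0$. The first relation gives (U1). If
$\|u\|\ge\eps\delta$, it also places $u/\delta$ within $o(1)$ of the compact set
$Z_\eps=\{z\in Z\cap K:\|z\|\ge\eps\}$. By the perturbation theory of isolated
eigenvalues, $\rho(L_e)$ and $\Pi_e$ are continuous in $e$, and
$\rho(L_e)^{-k}L_e^k\to\Pi_e$ uniformly on $A$. Hence there are $k$ and $c>0$
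with $L_e^kz\ge cv$ for all $(e,z)\in A\times Z_\eps$. The second relation now
gives (U2) with $\tau=(k+1)t_0$.

Suppose $\rho(L_e)>\mu>1$, and let $w\gg0$ be the principal eigenvector. There
are $\bar s>0$ and a neighborhood $U$ of $e$ with $T(p+sw)\ge Tp+\mu sw$ for
$p\in U$ and $0\le s\le\bar s$. Shrink $U$ so that $q-p\ll\bar sw$ for all
$p,q\in U$. If the orbits of $p\ll q$ stay in $U$, let $s_k$ be the largest $s$
with $T^kq\ge T^kp+sw$. Then $s_0>0$ and $0\le s_k<\bar s$. Order convexity
gives $T^kp+s_kw\in X$, so $s_{k+1}\ge\mu s_k$ by monotonicity. This is
impossible, so $e$ is not weakly stable.
\end{proof}

Theorems~\ref{main} and~\ref{stable} and Lemma~\ref{SU} give the following
statement. Its last sentence contains \cite[Theorem 7]{EHS}.

\begin{Corollary}\label{smooth}
Let $\Phi$ be eventually strongly monotone. If {\rm(U)} holds at every compact
subset of $E$, then $B\setminus C_w$ is thin. In particular, if $X$ is order
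convex and {\rm(S)} holds, then every point of $B$ outside a thin set converges
to an equilibrium $e$ with $\rho(L_e)\le1$.
\end{Corollary}

\section{Spatial Homogenization is Prevalent on a Convex Domain}\label{sec:rd}

Let $\Omega\subset\R^m$ be a bounded convex domain with smooth boundary and
outer normal $\nu$. Consider
\begin{equation}\label{rd}
u_t=D\Delta u+f(t,u)\ \mbox{ in }\Omega,\qquad
\partial_\nu u=0\ \mbox{ on }\partial\Omega,\qquad u(0)=u_0,
\end{equation}
where $D=\diag(d_1,\dots,d_n)$ and $d_i>0$. The state space is
$\B=C(\overline\Omega,\R^n)$ with the maximum norm, the pointwise order and
$v=\one=(1,\dots,1)$. Our only assumption on the reaction term is:

\begin{description}
\item[(F)] The map $f:\R_+\times\R^n\to\R^n$ is continuous. On each set
$\R_+\times[-k,k]^n$ it is bounded, and Lipschitz in $u$ uniformly in $t$. It is
\emph{cooperative}: $f_i$ is nondecreasing in $u_j$ for $j\ne i$.
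\end{description}

Solutions are understood in the mild sense, and $B$ denotes the set of $u_0$
whose solution is global and bounded. In the autonomous case bounded orbits are
precompact, so this agrees with our earlier notation. We write $\bar u(t)$ for
the spatial mean of $u(t)$, and $P_t$ for the Neumann heat semigroup. We use the
standard smoothing estimates for $P_t$, and its strong continuity on
$C^1_\nu=\{w\in C^1(\overline\Omega):\partial_\nu w=0\}$; see \cite{Lun}.

To study solutions with values in a cube $[-k,k]^n$, choose $L\ge1$ so that
$g(t,u)=f(t,u)+Lu$ is nondecreasing in $u$ there. Extend $g$ by composing it
with the coordinatewise projection onto the cube. Then $g$ is bounded,
nondecreasing in $u$, and Lipschitz in $u$ with some constant $M$. The solutions
in question satisfy
\begin{equation}\label{mild}
u(t)=S(t)u_0+\int_0^tS(t-s)\,g(s,u(s))\,ds,\qquad
S(t)=e^{-Lt}\diag(P_{d_1t},\dots,P_{d_nt}).
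\end{equation}
Equation \eqref{mild} is globally solvable and preserves order, so $B$ is order
convex. For $u_0$ in a bounded set, $\|u(t)\|$ is uniformly bounded for
$t\ge0$, and so is $\|\nabla u(t)\|$ for $t\ge1$.

The following lemma is where convexity is essential. It sharpens the familiar
gradient estimate of Bakry--\'Emery type, whose boundary computation goes back
to \cite{CH,Mat}.

\begin{Lemma}\label{grad}
For every $a>0$ there is $\theta\in[\frac12,1)$ such that
\[
|\nabla P_tw|\le\theta^{t/a-1}\,P_t|\nabla w|\quad\mbox{on }\overline\Omega,
\qquad\mbox{for all }t\ge0,\ w\in C^1_\nu .
\]
\end{Lemma}

\begin{proof}
The function $z=(|\nabla P_tw|^2+\eps)^{1/2}$ satisfies $z_t\le\Delta z$.
Convexity and the Neumann condition give $\partial_\nu z\le0$. By the maximum
principle, letting $\eps\to0$,
\begin{equation}\label{BE}
|\nabla P_tw|\le P_t|\nabla w| .
\end{equation}
By the semigroup property, it is enough to gain a factor $\theta<1$ at $t=a$.

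Normalize $\int_\Omega w=0$ and $\int_\Omega|\nabla w|=1$. The kernel of
$P_{a/2}$ lies between positive constants $c_1$ and $c_2$, so
$P_{a/2}|\nabla w|\ge c_1$ and $P_a|\nabla w|\le c_2$. By the Poincar\'e
inequality and smoothing, $w_1=P_{a/2}w$ is bounded in $C^2(\overline\Omega)$
independently of $w$. Its gradient vanishes at a maximum point, even one on the
boundary, by the Neumann condition. Hence $|\nabla w_1|\le c_1/2$ on a set of
measure at least some $c_3>0$ independent of $w$. The function
$G=P_{a/2}|\nabla w|-|\nabla w_1|$ is nonnegative by \eqref{BE}, and its
integral is at least $c_1c_3/2$. Using \eqref{BE} for $w_1$,
\[
P_a|\nabla w|-|\nabla P_aw|\ \ge\ P_{a/2}G\ \ge\ \frac{c_1^2c_3}{2}
\ \ge\ \frac{c_1^2c_3}{2c_2}\,P_a|\nabla w| .\qedhere
\]
\end{proof}

\begin{Theorem}\label{homog}
Assume {\rm(F)}. The set of $u_0\in B$ for which $\|u(t)-\bar u(t)\|$ tends to
zero exponentially is prevalent in $B$.
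\end{Theorem}

\begin{proof}
The exceptional set is Borel (see the Appendix), and $B$ meets each line
parallel to $\one$ in an interval. So it is enough to consider a segment of
initial data $u_0+\lambda\one\in B$, $0\le\lambda\le\lambda_1$, and to prove the
conclusion for almost every $\lambda$. The corresponding solutions $u^\lambda$
take values in one cube, so they all solve the same equation \eqref{mild}.

Assume first that $g$ is smooth in $u$. The constants implied by $\lesssim$
below are independent of $t$ and $\lambda$, and depend on $g$ only through $L$,
$M$ and $\sup|g|$. The matrix $J(s)=D_ug(1+s,u^\lambda(1+s))$ has nonnegative
entries and row sums at most $M$. Put
\[
\phi(t)=\partial_\lambda u^\lambda(1+t),\qquad
\psi(t)=\bigl(|\nabla u_i^\lambda(1+t)|\bigr)_{i=1}^n .
\]
The variational equation gives $e^{-L}\one\le\phi(0)\le e^M\one$, so
$\psi(0)\lesssim\phi(0)$. It also gives $\phi=\sum_{k\ge0}\phi_k$, where
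\[
\phi_0(t)=S(t)\phi(0),\qquad
\phi_{k+1}(t)=\int_0^tS(t-s)J(s)\phi_k(s)\,ds,
\]
and $0\le\phi_k(t)\le e^M(Mt)^k\one/k!$.

Define $a$ by $1/(2a)=2eM+1$, and let $\theta$ be given by Lemma~\ref{grad} for
$a\min_id_i$. The components of $u^\lambda(s)$ and $g(s,u^\lambda(s))$ lie in
$C^1_\nu$ for $s\ge1$. Taking gradients in \eqref{mild}, restarted at time $1$,
we find
\[
\psi(t)\le\theta^{t/a-1}S(t)\psi(0)
+\int_0^t\theta^{(t-s)/a-1}S(t-s)J(s)\psi(s)\,ds .
\]
Iterate this inequality. The remainder tends to zero because $\psi$ is bounded,
and we obtain
\[
\psi(t)\lesssim\sum_{k\ge0}\theta^{t/a-k-1}\phi_k(t).
\]
For $k\le t/(2a)$ the coefficient is at most $2\theta^{t/(2a)}$. For
$k>t/(2a)$ it is at most $2^{k+1}e^{k-t/(2a)}$. Therefore
\[
\psi(t)\lesssim\theta^{t/(2a)}\phi(t)+e^{2eMt-t/(2a)}\one
=\theta^{t/(2a)}\phi(t)+e^{-t}\one .
\]
The function $\phi$ may be very large for particular values of $\lambda$.
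However, its integral over $\lambda$ equals $u^{\lambda_1}(1+t)-u^0(1+t)$, which
is bounded. With the Poincar\'e inequality we conclude that
\begin{equation}\label{mean}
\int_0^{\lambda_1}\|u^\lambda(t)-\bar u^\lambda(t)\|_{L^1(\Omega)}\,d\lambda
\lesssim e^{-\gamma t},\qquad t\ge1,
\end{equation}
where $\gamma>0$ depends only on $M$, $D$ and $\Omega$.

For general $g$, mollify in $u$. This preserves monotonicity and the bounds $M$
and $\sup|g|$, and the solutions converge uniformly on bounded time intervals.
So \eqref{mean} remains true.

Multiply \eqref{mean} by $e^{\gamma t/2}$ and sum over integers $t$. For almost
every $\lambda$ we get
$\|u^\lambda(k)-\bar u^\lambda(k)\|_{L^1}=O(e^{-\gamma k/2})$ as $k\to\infty$.
The uniform gradient bound gives
\[
\|u^\lambda(k)-\bar u^\lambda(k)\|^{m+1}
\lesssim\|u^\lambda(k)-\bar u^\lambda(k)\|_{L^1},
\]
so the decay at integer times is also exponential in the maximum norm. Finally,
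on $[k,k+1]$ the solution stays within $e^M\|u^\lambda(k)-\bar u^\lambda(k)\|$
of the spatially constant solution of the extended equation that starts from
$\bar u^\lambda(k)$ at time $k$.
\end{proof}

The theorem fails on general domains, since Matano \cite{Mat} constructed stable
nonconstant equilibria on nonconvex ones. We also note that the scalar periodic
result of \cite{WYZ} allows $f$ to depend on $\nabla u$, a case not treated
here.

\section{Irreducibility is Needed Only at the Equilibria}

From now on $f=f(u)$ is locally Lipschitz and cooperative, and $\Phi$ is the
semiflow of \eqref{rd} on $X=B$. We identify $\R^n$ with the constant functions,
on which $\Phi$ is given by $\dot u=f(u)$. By Theorem~\ref{homog}, the set
\[
H=\{x\in B:\ \omega(x)\subset\R^n\}
\]
is prevalent in $B$. For $p\le q$ in $B$, equation \eqref{mild} gives
\begin{equation}\label{persist}
\Phi_tq-\Phi_tp\ge S(t)(q-p),
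\end{equation}
so $\Phi_t$ preserves both $<$ and $\ll$.

Call a zero $e$ of $f$ \emph{irreducible} if there is $\kappa>0$ such that, for
almost every $u$ near $e$,
\begin{equation}\label{irr}
\sum_{i\notin I}\sum_{j\in I}\frac{\partial f_i}{\partial u_j}(u)\ge\kappa
\qquad\mbox{whenever }\emptyset\ne I\subsetneq\{1,\dots,n\}.
\end{equation}
When $f$ is $C^1$, this says exactly that the matrix $Df(e)$ is irreducible. The
next lemma contains an elementary Harnack inequality; see \cite{FP} for general
estimates of this kind.

\begin{Lemma}\label{harnack}
Let $A$ be a compact set of irreducible zeros. Then {\rm(U)} holds at $A$.
Moreover, $A$ has a neighborhood in $\B$ such that $\Phi_1p\ll\Phi_1q$ whenever
$p<q$ are in $B$ and one of them lies in that neighborhood.
\end{Lemma}

\begin{proof}
By compactness, \eqref{irr} holds with one $\kappa$ on balls of one radius about
the points of $A$. Let $p\le q$ be so close to a point of $A$ that both
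solutions take values in such a ball for $0\le t\le1$. Put
$w(t)=\Phi_tq-\Phi_tp\ge0$. We claim that, with uniform positive constants,
\begin{equation}\label{har}
\|w(1)\|_{C^1}\le c_1\|w(0)\|,\qquad w(1)\ge c_2\|w(0)\|_{L^1}\one .
\end{equation}
The first estimate follows from \eqref{mild} and smoothing. For the second, let
$G=g(\Phi_tq)-g(\Phi_tp)\ge0$. Mollifying $f$ and integrating along segments, we
obtain from \eqref{irr} the pointwise inequality
\[
\sum_{i\notin I}G_i\ge\kappa\min_{j\in I}w_j .
\]
Call a quantity \emph{large} if it is at least a uniform positive multiple of
$\|w(0)\|_{L^1}$, and let $d=1/(2n)$. By \eqref{persist} and positivity of the
heat kernel, a component of $w$ with large integral at time $t$ is pointwise
large during $[t+d,1]$. Some component has large integral at time $0$. Suppose
the components in a nonempty proper set $I$ are pointwise large during $[t,1]$.
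By \eqref{mild} and the inequality for $G$, some component outside $I$ has large
integral at time $t+d$. It is then pointwise large during $[t+2d,1]$. After
$n-1$ such steps we obtain \eqref{har}.

Take $t_0=1$ in (U). The first estimate in \eqref{har} and the Arzel\`a--Ascoli
theorem give (U1). If $\|u\|\ge\eps\delta$, the same estimate gives
$\|u\|_{L^1}\ge c(\eps)\delta$ with $c(\eps)>0$. The second estimate, applied to
$\Phi_1p\le\Phi_1q$, then gives (U2) with $\tau=2$.

For the last assertion, suppose for example that $p$ is near $A$. Take $q'\ne p$
close to $p$ on the segment from $p$ to $q$. Then
$\Phi_1p\ll\Phi_1q'\le\Phi_1q$ by \eqref{har}.
\end{proof}

Away from the zeros we have no strong monotonicity, and for general cooperative
systems the Limit Set Dichotomy is false \cite{SW}. A version of it survives on
\emph{minimal sets}, that is, nonempty compact invariant sets with no proper
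subset of the same kind.

\begin{Lemma}\label{slide}
Let $x\ll y$ be points of $H$. Let $\Lambda\subset\R^n\times\R^n$ be a minimal
subset of the limit set of $(x,y)$ under $\Phi\times\Phi$. Then its two
projections satisfy $\Lambda_1\le\Lambda_2$.
\end{Lemma}

\begin{proof}
Let $(p(t),q(t))$ be a solution in $\Lambda$, and let $b$ be the supremum of the
numbers $b'$ such that $p(s)\le q(0)$ for $0\le s\le b'$. Since $x_s\le y$ for
small $s\ge0$, we have $b>0$. Suppose $b<\infty$. Then $p(t+s)\le q(t)$ for all
$t\ge0$ and $0\le s\le b$.

If $p_i(t+b)<q_i(t)$ at some time, this remains true afterwards by
\eqref{persist}. Otherwise $p_i(t+b)=q_i(t)\ge p_i(t+s)$ for all $t\ge0$ and
$0\le s\le b$. In that case $p_i$ is eventually nondecreasing and has a limit.
So the $i$th coordinate is constant on $\omega(p(0))=\Lambda_1$, and
$p_i(t+s)=q_i(t)$ for all $t,s\ge0$.

Combining the two cases, we find $t_1$ and $b'>b$ with $p(t+s)\le q(t)$ for
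$t=t_1$ and $0\le s\le b'$. By monotonicity the same holds for $t\ge t_1$. Since
$(p(0),q(0))$ belongs to its own limit set, it holds for $t=0$, a contradiction.
Thus $b=\infty$ and $\Lambda_1\le q(0)$. The point $q(0)\in\Lambda_2$ was
arbitrary.
\end{proof}

\begin{Theorem}\label{coop}
Let $f$ be locally Lipschitz and cooperative.
\begin{itemize}
\item[(a)] The set of $x\in H$ for which $\omega(x)$ contains no zero of $f$ is
thin.
\item[(b)] If every zero of $f$ is irreducible, then $H\setminus C$ is thin.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) Let $N_k$ be the set of $x\in H$ such that $\omega(x)\subset[-k,k]^n$ and
every minimal subset of $\omega(x)$ has diameter at least $1/k$. Minimal subsets
of $\omega(x)$ whose diameters tend to zero accumulate at an equilibrium. So the
set in (a) is the union of the $N_k$.

Suppose $x^1\ll\dots\ll x^l$ lie in $N_k$, and take a minimal subset of the
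limit set of $(x^1,\dots,x^l)$. Projections of minimal sets are minimal, so its
$l$ projections satisfy $\Lambda_1\le\dots\le\Lambda_l$ by Lemma~\ref{slide}. In
each coordinate their widths add up to at most $2k$. Hence $l\le2nk^2$. Now sort
the points of $N_k$ by the length of the longest $\ll$-chain in $N_k$ ending at
them. This partitions $N_k$ into finitely many flat sets.

(b) Let $H_0$ be the set of $x\in H$ such that every minimal subset of
$\omega(x)$ is an equilibrium. It contains the orbit closure of each of its
points, and its equilibria are zeros of $f$. If $x<y$ lie in $H_0$, then
$x_t<y_t$ for all $t$, and $x_t$ comes arbitrarily close to some zero of $f$. By
Lemma~\ref{harnack}, $x_t\ll y_t$ for some $t$. Thus $\Phi$ is SOP on $H_0$. By
Lemma~\ref{harnack} and Theorem~\ref{main} with $X=H_0$, the set
$H_0\setminus C$ is thin.

We finish by applying Lemma~\ref{criterion} to $H\setminus H_0$. Let
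$x\in H\setminus H_0$, and let $\Lambda_1\subseteq\omega(x)$ be a minimal set
which is not an equilibrium. Let $z\in\R^n$ be its coordinatewise supremum. By
invariance, $\Phi_tz\ge\Lambda_1$, so $\Phi_tz\ge z$ as long as this solution
exists. If $\Lambda_1$ were totally ordered, $z$ would belong to it and be an
equilibrium. So $\omega(x)$ contains two incomparable points.

Now let $y\in H$ and $y\gg x$. The part of the limit set of $(x,y)$ lying over
$\Lambda_1$ is nonempty, compact and positively invariant. It therefore contains
a minimal set, whose first projection is $\Lambda_1$. By Lemma~\ref{slide}, the
second projection $\Lambda_2\subseteq\omega(y)$ satisfies $z\le\Lambda_2$. Hence
$\Phi_tz$ increases to a zero $e$ of $f$, with $\Lambda_1<e\le\Lambda_2$. By
Lemma~\ref{harnack}, $\Lambda_1=\Phi_1\Lambda_1\ll e$, and by compactness
$z\ll e$. The orbit of $x$ accumulates on $\Lambda_1\ll e$, so $x_t\le e$ for
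some $t$. The orbit of $y$ accumulates on $\Lambda_2\gg z$, so $y_t\ge z$ for
some $t$. Therefore $\omega(x)\le e\le\omega(y)$, as required.
\end{proof}

\begin{Corollary}\label{coopcor}
Let $f$ be locally Lipschitz and cooperative.
\begin{itemize}
\item[(a)] For system \eqref{rd}, the initial data whose limit set consists of
constants and contains a zero of $f$ are prevalent in $B$. If all zeros of $f$
are irreducible, convergence to a weakly stable constant equilibrium is
prevalent in $B$.
\item[(b)] For $\dot u=f(u)$ there is a thin set in $\R^n$, hence one of
Hausdorff dimension at most $n-1$, such that every bounded solution starting
outside it has a zero of $f$ in its limit set. If all zeros of $f$ are
irreducible, the set can be chosen so that all these solutions converge.
\end{itemize}
\end{Corollary}

\begin{proof}
For (a), combine Theorems~\ref{stable}, \ref{homog} and~\ref{coop} with
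Lemma~\ref{thin}. For (b), note that $B\cap\R^n\subseteq H$, and that a thin
subset of $\B$ meets $\R^n$ in a thin subset of $\R^n$.
\end{proof}

\section{$C$ Need Not Be Prevalent for Smooth $\Phi$}

We have seen that irreducibility at the zeros of $f$ is enough. Irreducibility
everywhere else is not.

\begin{Theorem}\label{example}
There are a $C^\infty$ vector field $f$ on $\R^3$ and a circle $\Gamma$ of zeros
of $f$ such that:
\begin{itemize}
\item[(a)] $\partial f_i/\partial x_j>0$ on $\R^3\setminus\Gamma$ for all
$i\ne j$;
\item[(b)] all forward orbits are bounded, and the semiflow is strongly
monotone;
\item[(c)] $\omega(x)=\Gamma$ for all $x$ in a nonempty open set.
\end{itemize}
For this $f$, system \eqref{rd} also has a nonempty open set of initial data
with limit set $\Gamma$. In neither case is $C$ prevalent in $B$.
\end{Theorem}

As in Smale's construction \cite{Sma}, we make a planar field cooperative by
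adding a term along $\one$. Ordinarily that term makes the plane repelling. We
arrange that, along one spiral, the planar field contracts almost equally in all
directions. This leaves room for a weaker contraction along $\one$ near the
spiral.

\begin{proof}
Write $x=w+z\one$, where $w$ lies in the plane $\one^\perp$. Norms in this proof
are Euclidean. Let $(r,\theta)$ be polar coordinates of $w$, and let
$\Gamma=\{r=1,\ z=0\}$.

\medskip\noindent\emph{The planar field.}
For $s=r-1>0$ put
\[
\varphi=\theta-\frac1s,\qquad\chi=1-\cos\varphi,\qquad
V=\exp\Bigl(-\frac{20}{s}-20\sin\varphi\Bigr),
\]
and define a vector field $g$ by
\[
\dot\theta=V,\qquad\dot r=-s^2V(1+20\sin\varphi).
\]
Extended by zero to $s\le0$, both $V$ and $g$ are smooth. We have
$\partial_rV=20V\chi/s^2$ and $\partial_\theta V=-20V\cos\varphi$. So in the
orthonormal polar frame, for $0<s\le1$,
\[
Dg=\begin{pmatrix}\partial_r\dot r&r^{-1}\partial_\theta\dot r-V\\
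V+r\,\partial_rV&\partial_\theta V+\dot r/r\end{pmatrix}
=V\begin{pmatrix}-20&-1\\1&-20\end{pmatrix}+O\bigl(V(s+\chi/s^2)\bigr).
\]
Thus $\|Dg+20VI\|\le V(1+c_0s+c_0\chi/s^2)$ for some $c_0\ge1$. Let
\[
a_0=V(-15+3c_0\chi/s^2),
\]
also extended smoothly by zero, and put $s_0=1/(3c_0)$. Then
\begin{equation}\label{margin}
20V+a_0-3\|Dg+20VI\|\ge V(2-3c_0s)\ge V,\qquad0<s\le s_0 .
\end{equation}

Multiply $g$ and $a_0$ by a smooth cutoff equal to $1$ for $s\le s_0$ and to $0$
for $s\ge1$, keeping their names. Let $a_1\ge0$ be a smooth function on the
plane which is constant outside a compact set and vanishes exactly for
$0\le s\le s_0/2$. Take it so large that $a=a_0+a_1$ satisfies $a-3\|Dg\|\ge1$
for $s\ge s_0$. Put $\lambda=20V$ for $s<s_0$ and $\lambda=0$ otherwise, and let
\[
\mu=\lambda+a-3\|Dg+\lambda I\| .
\]
By \eqref{margin}, $\mu\ge V+a_1$ for $s<s_0$, while $\mu\ge1$ for $s\ge s_0$.
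So $\mu>0$ except on the unit circle. We have $|\nabla a_0|=O(V/s^4)$, hence
$|\nabla a_0|^2=O(V)$. Also $|\nabla a_1|^2=O(a_1)$, as for any nonnegative
function on the plane with bounded second derivatives. Consequently
$|\nabla a|^2\le c_1\mu$ everywhere, for some $c_1$.

\medskip\noindent\emph{The field in $\R^3$.}
Let $N\ge\max(1,9c_1/2)$. Let $\zeta$ be a smooth function on $\R$ which
vanishes on $[-3,3]$ and equals $t^5$ for large $|t|$. Define
\[
f(x)=g(w)+\bigl(a(w)z+Nz^3\bigr)\one-\bigl(\zeta(x_1),\zeta(x_2),\zeta(x_3)\bigr).
\]
This field vanishes on $\Gamma$. It points inward on the boundary of every large
cube centered at $0$, so forward orbits are bounded. The orthogonal projection
onto $\one^\perp$ has off-diagonal entries $-1/3$, and
$\partial z/\partial x_j=1/3$. Writing $Dg=-\lambda I+(Dg+\lambda I)$, we get
for $i\ne j$
\[
3\frac{\partial f_i}{\partial x_j}\ \ge\ \mu+3Nz^2-3|z||\nabla a|
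\ \ge\ \mu+2Nz^2-\frac{9|\nabla a|^2}{4N}\ \ge\ \frac\mu2+2Nz^2 .
\]
This proves (a). If $x<y$, then $x_t<y_t$, and the segment joining these points
meets the plane $z=0$ at most once. So $y_t-x_t$ solves a linear system whose
matrix, the average of $Df$ over that segment, has positive off-diagonal
entries. This proves (b).

\medskip\noindent\emph{The open set.}
In the region $0<s<s_0/2$, $|z|<1$, we regard $\theta$ as a real variable and
use it as time. The equations become
\[
\frac{d\varphi}{d\theta}=-20\sin\varphi,\qquad
\frac{dz}{d\theta}=z\Bigl(-15+\frac{3c_0\chi}{s^2}+\frac{Nz^2}{V}\Bigr),\qquad
s=\frac1{\theta-\varphi}.
\]
Fix $\theta_0>1+2/s_0$ and put $Z=Nz^2e^{20(\theta+1)}$. The conditions
\[
\theta_0<\theta<\theta_0+1,\qquad|\varphi|<\delta,\qquad Z<1
\]
define a nonempty open set of initial points. Along their orbits $|\varphi|$
decreases exponentially in $\theta$. So for small $\delta$ we have, from then
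on,
\[
0<s<s_0/2,\qquad3c_0\chi/s^2\le1,\qquad V\ge e^{-20(\theta+1)} .
\]
It follows that
\[
\frac{dZ}{d\theta}\le Z\bigl(20+2(-14+Z)\bigr)=Z(2Z-8).
\]
Hence $Z<1$ persists, and the orbit never leaves the region. Since
$\dot\theta=V\ge e^{-20(\theta+1)}$, we have $\theta\to\infty$, and therefore
$s\to0$ and $z\to0$. This proves (c).

Finally take $p\ll q$ in this open set. Since no two points of $\Gamma$ are
related by $<$, we have $q_t-p_t\to0$. By comparison, every solution of
\eqref{rd} with $p\ll u_0\ll q$ has limit set $\Gamma$.
\end{proof}

Dimension three is the least possible for a cooperative example, because bounded
solutions of planar cooperative systems converge \cite{H82}. Two questions are
left open. Hypothesis (U) asks for strong monotonicity at a linear rate, and we
have not determined the weakest rate that suffices. Also, our planar field is
flat at $\Gamma$, and we do not know whether a real analytic example exists.

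\section{Appendix: Measurability}

Thin sets need no separate discussion, since Lemma~\ref{thin} places each of
them in a shy $F_\sigma$ set. For Theorem~\ref{homog}, let $B_k$ be the set of
initial data whose solution is global and satisfies $\|u(t)\|\le k$ for all
$t\ge0$. Let $G_k\subseteq B_k$ be defined by the further condition
$\|u(t)-\bar u(t)\|\le ke^{-t/k}$ for all $t\ge0$. Both sets are closed, by
continuous dependence for \eqref{mild} with the cube $[-k,k]^n$. The exceptional
set in Theorem~\ref{homog} is $\bigcup_kB_k\setminus\bigcup_kG_k$, which is
therefore Borel.

\begin{thebibliography}{99}

\bibitem{CH} R.~G. Casten and C.~J. Holland, Instability results for reaction
diffusion equations with Neumann boundary conditions, \emph{J. Differential
Equations} 27 (1978), 266--273.

\bibitem{Chr} J.~P.~R. Christensen, On sets of Haar measure zero in abelian
Polish groups, \emph{Israel J. Math.} 13 (1972), 255--260.

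\bibitem{EHS} G.~A. Enciso, M.~W. Hirsch and H.~L. Smith, Prevalent behavior of
strongly order preserving semiflows, \emph{J. Dynam. Differential Equations} 20
(2008), 115--132. Theorem numbers refer to arXiv:math/0605202.

\bibitem{Feng} L. Feng, Semiflows strongly focusing monotone with respect to
high-rank cones. I: Generic dynamics, arXiv:2303.09691.

\bibitem{FP} J. F\"oldes and P. Pol\'a\v cik, On cooperative parabolic systems:
Harnack inequalities and asymptotic symmetry, \emph{Discrete Contin. Dyn. Syst.}
25 (2009), 133--157.

\bibitem{Hess} P. Hess, Spatial homogeneity of stable solutions of some
periodic-parabolic problems with Neumann boundary conditions,
\emph{J. Differential Equations} 68 (1987), 320--331.

\bibitem{H82} M.~W. Hirsch, Systems of differential equations which are
competitive or cooperative. I: Limit sets, \emph{SIAM J. Math. Anal.} 13 (1982),
167--179.

\bibitem{H85} M.~W. Hirsch, Systems of differential equations that are
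competitive or cooperative. II: Convergence almost everywhere, \emph{SIAM J.
Math. Anal.} 16 (1985), 423--439.

\bibitem{H88} M.~W. Hirsch, Stability and convergence in strongly monotone
dynamical systems, \emph{J. Reine Angew. Math.} 383 (1988), 1--53.

\bibitem{HS} M.~W. Hirsch and H.~L. Smith, Monotone dynamical systems, in
\emph{Handbook of Differential Equations: Ordinary Differential Equations},
Vol.~II, Elsevier, 2005, 239--357.

\bibitem{HSY} B.~R. Hunt, T. Sauer and J.~A. Yorke, Prevalence: a
translation-invariant ``almost every'' on infinite-dimensional spaces,
\emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.

\bibitem{KW} K. Kishimoto and H.~F. Weinberger, The spatial homogeneity of
stable equilibria of some reaction-diffusion systems on convex domains,
\emph{J. Differential Equations} 58 (1985), 15--21.

\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in
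Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{Mat} H. Matano, Asymptotic behavior and stability of solutions of
semilinear diffusion equations, \emph{Publ. Res. Inst. Math. Sci.} 15 (1979),
401--454.

\bibitem{P89} P. Pol\'a\v cik, Convergence in smooth strongly monotone flows
defined by semilinear parabolic equations, \emph{J. Differential Equations} 79
(1989), 89--110.

\bibitem{Sma} S. Smale, On the differential equations of species in competition,
\emph{J. Math. Biol.} 3 (1976), 5--7.

\bibitem{Smith} H.~L. Smith, \emph{Monotone Dynamical Systems}, Math. Surveys
Monogr. 41, Amer. Math. Soc., 1995.

\bibitem{ST} H.~L. Smith and H.~R. Thieme, Convergence for strongly
order-preserving semiflows, \emph{SIAM J. Math. Anal.} 22 (1991), 1081--1101.

\bibitem{SW} E.~D. Sontag and Y. Wang, A cooperative system which does not
satisfy the limit set dichotomy, arXiv:math/0505271.

\bibitem{Tak} P. Tak\'a\v c, Domains of attraction of generic $\omega$-limit
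sets for strongly monotone semiflows, \emph{Z. Anal. Anwend.} 10 (1991),
275--317.

\bibitem{WYZ} Y. Wang, J. Yao and Y. Zhang, Prevalent behavior of smooth
strongly monotone discrete-time dynamical systems, arXiv:2103.04746.

\end{thebibliography}

\end{document}
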